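\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HE}{\mathcal{H}^p(E)}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\sloppy

\title[Density theorems in de Branges spaces]
{Beurling--Landau density theorems for \\ de Branges spaces without
the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo, Nitzan and Olsen extended the Beurling--Landau density theorem
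for real sampling and interpolating sequences to de Branges spaces whose
phase defines a doubling measure. We determine exactly when this theorem
holds in the larger class of locally doubling phases, which corresponds to
meromorphic one-component inner functions. The answer is the same in all
$L^p$ norms, $1<p<\infty$. It consists of a bound for Parreau--Widom sums
of Green functions and a slow variation condition on the derivative of the
phase. In particular, the theorem holds for a large class of non-doubling
phases, with no restriction on their growth. On the other hand, we construct
a one-component space with a separated sequence of upper density zero
which is not interpolating. The main tool is a multiplier theorem with
bounded error, obtained by a fixed point argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an entire function without real zeros such that
$|E^*(z)|<|E(z)|$ in the upper half-plane $\C_+$, where
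$E^*(z)=\overline{E(\bar z)}$. For $1<p<\infty$, the de Branges space $\HE$
consists of the entire functions $F$ such that $F/E$ and $F^*/E$ belong to
the Hardy space $H^p(\C_+)$; the norm of $F$ is $\|F/E\|_p$ (see \cite{dB}).
Division by $E$ identifies $\HE$ with the model space of the meromorphic
inner function $\Theta=E^*/E$. We write
\[
\Theta(x)=e^{2\pi i\ph(x)},\qquad d(x)=1/\ph'(x),\qquad x\in\R,
\]
and call the smooth increasing function $\ph$ the \emph{phase} (it is the
usual phase divided by $\pi$). For an interval $J$ we put
$\ph(J)=\int_Jd\ph$.

For a discrete set $\Lambda\subset\R$, let $\ell^p(\Lambda)$ be the space
of sequences $c=(c_\la)$ with
\[
\|c\|_\Lambda^p=\sum_{\la\in\Lambda}|c_\la|^p\,d(\la)<\infty .
\]
The sequence $\Lambda$ is \emph{sampling} for $\HE$ if
$\|F/E\|_\Lambda$ is an equivalent norm on this space. It is
\emph{interpolating} if each element of $\ell^p(\Lambda)$ is the restriction
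of $F/E$ for some $F\in\HE$. For $p=2$ these are the problems of frames and
Riesz sequences of reproducing kernels. We consider \emph{separated}
sequences, that is, those with
$\inf_{\la\ne\la'}|\ph(\la)-\ph(\la')|>0$. Their uniform densities are
\[
D^+(\Lambda)=\limsup_{r\to\infty}\sup_{\ph(J)=r}\frac{\#(\Lambda\cap J)}{r},
\qquad
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{\ph(J)=r}\frac{\#(\Lambda\cap J)}{r}.
\]
We say that the \emph{density theorem} holds in $\HE$ if the following
statements are true for all separated $\Lambda\subset\R$:
\begin{enumerate}
\item[(I)] if $D^+(\Lambda)<1$, then $\Lambda$ is interpolating;
\item[(S)] if $D^-(\Lambda)>1$, then $\Lambda$ is sampling;
\item[(I$'$)] if $\Lambda$ is interpolating, then $D^+(\Lambda)\le1$;
\item[(S$'$)] if $\Lambda$ is sampling, then $D^-(\Lambda)\ge1$.
\end{enumerate}

When $E(z)=e^{-i\pi z}$ we have $\ph(x)=x$ and obtain the Paley--Wiener
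space. Here the density theorem goes back to Beurling, Kahane and Landau
(see \cite{Beu,Lan} and, for the history, \cite{Seip}). Lyubarskii and Seip
\cite{LS} extended it to weighted Paley--Wiener spaces. The most general
result we know of is due to Marzo, Nitzan and Olsen \cite{MNO}: the density
theorem holds in $\mathcal H^2(E)$ whenever $d\ph$ is a doubling measure,
that is, $\ph(2J)\le C\ph(J)$ for all intervals $J$. Another proof of its
necessity part was given by Mitkovski and Ramirez \cite{MR}.

Doubling is a strong global restriction; for instance, it forces $\ph$ to
grow at most polynomially. The local estimates in \cite{MNO} need only the
\emph{local doubling} condition
\begin{equation}\label{LD}
|\ph''(x)|\le L\,\ph'(x)^2,\qquad x\in\R .
\end{equation}
By a theorem of Aleksandrov \cite{Al}, for non-rational $\Theta$ this
condition means that $\Theta$ is one-component, that is, the set
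$\{z\in\C_+:|\Theta(z)|<\eps\}$ is connected for some $\eps\in(0,1)$
(see \cite[Section 2]{MNO}). Without such regularity even the upper sampling
inequality may fail for a separated sequence \cite{Bar2}.

The role of the doubling hypothesis is discussed in \cite{MNO}, and the
question whether it is only technical was recently taken up by Anjali and
Srivastava \cite{AS}. They treat a family of non-doubling phases for which
$\mathcal H^2(E)$ is the Paley--Wiener space with an equivalent norm, under
restrictions on the location of the sequence. For locally doubling phases
with $\ph'$ bounded below and of polynomial growth, Bergman \cite{Ber}
showed that a separated sequence with $D^+(\Lambda)<1$ is contained in the
zero set of a bounded function from the model space, with polynomial lower
bounds for the derivative on $\Lambda$. This leaves the following problem:
{\it for which locally doubling phases does the density theorem hold?}

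We give a complete answer. Define $T=\{t_n\}_{n\in\Z}$ by $\ph(t_n)=n$.
Let $U$ be a finite union of bounded open intervals with disjoint closures,
let $x\in U$, and let $g$ be the Green function of the domain
$\Omega_U=\C\setminus(\R\setminus U)$ with pole at $x$. Put
\[
W(U,x)=\sum_J\max_J g,\qquad X(U,x)=\int_U g\,d\ph,
\]
where the sum is over the components of $U$ which do not contain $x$. Thus
$W$ is the Parreau--Widom sum of the critical values of $g$. We call the pair
$(U,x)$ \emph{adapted} if $x$ and the endpoints of the components of $U$
belong to $T$. Our two conditions require that for each $\eps>0$ there be
a constant $C_\eps$ such that
\begin{equation}\tag{W}
W(U,x)\le\eps X(U,x)+C_\eps\qquad\text{for all adapted pairs }(U,x),
\end{equation}
and, respectively,
\begin{equation}\tag{V}
|\log\ph'(x)-\log\ph'(y)|\le\eps|\ph(x)-\ph(y)|+C_\eps,\qquad x,y\in\R.
\end{equation}
Assuming (\ref{LD}), we prove that (I) is equivalent to (W), and that (W)
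implies (S) (Theorem \ref{Tsuff}). Under (W), each of (I$'$) and (S$'$) is
equivalent to (V). Therefore, {\it the density theorem holds in $\HE$ if and
only if both {\rm(W)} and {\rm(V)} hold} (Theorem \ref{Tmain}).

We then apply this criterion in both directions. The two conditions hold as
soon as $\ph(2J)\le\Psi(\ph(J))$ for an \emph{arbitrary} increasing function
$\Psi$. This extends the density theorem of \cite{MNO} to all
$p\in(1,\infty)$ and to phases such as those with $\ph'(x)\asymp e^{x^2}$.
On the other hand, local doubling alone is not enough: even when $\ph'$ is
bounded and satisfies (V), a separated sequence with $D^+(\Lambda)=0$ may
fail to be interpolating. Phases which do not satisfy (\ref{LD}) are not
considered here.

As in \cite{Beu,OS,LS,MNO}, we deduce sufficiency from a multiplier theorem,
in which a continuous measure is replaced by the zeros of an entire function.
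In the usual constructions the measure is cut into pieces, each piece is
replaced by point masses, and the errors are added up. Without doubling the sum
of the errors need not be bounded. We choose all the zeros at once instead, as
a fixed point of a map in which the error corrects the density of the zeros.

Section 2 contains a weighted Bernstein inequality and other local estimates.
Green functions are studied in Section 3, and the multiplier theorem is proved
in Section 4. Sections 5 and 6 deal with the sufficiency and the necessity of
the density conditions. The explicit condition and the examples are in
Section 7.

From now on, (\ref{LD}) is assumed with $L\ge1$, and $1<p<\infty$. We write
$z=x+iy$. The letters $c,C$ stand for positive constants which may change from
line to line, and $u\asymp v$ means that $cv\le u\le Cv$.

\section{Preliminaries}

Condition (\ref{LD}) says that $|d'|\le L$. Hence $\ph(\R)=\R$ and
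$|(\log d)'|\le L\ph'$. In particular, $d(x)\asymp d(t)$ when the
\emph{phase distance} $|\ph(x)-\ph(t)|$ is bounded. We call the intervals
$I_n=[t_n,t_{n+1}]$ \emph{cells}; we have $|I_n|\asymp d(t)$ for $t\in I_n$.
Put $\kappa=1/(100L)$ and
\[
D_t=\{z:|z-t|<\kappa d(t)\},\qquad t\in\R .
\]
On the real diameter of the dilated disc $3D_t$ we have $d\ge d(t)/2$, and
the phase distance to $t$ is less than $1/10$.

Let $\Lambda$ be separated. Since $d(x)\le d(t)+L|x-t|$, for $q>1$ we have
\begin{equation}\label{sum}
\sum_{\la\in\Lambda}\frac{d(\la)}{(d(\la)+|z-\la|)^q}
\le C\int_\R\frac{dt}{(d(t)+|z-t|)^q}\le \frac{C}{(d(x)+|y|)^{q-1}}.
\end{equation}
Put $\rho_\Lambda(z)=\min\{1,\dist(z,\Lambda)/d(x)\}$, with
$\rho_\emptyset=1$. The Lipschitz condition also gives
\begin{equation}\label{rho}
\rho_\Lambda(z)\,(d(\la)+|z-\la|)\le C|z-\la|,\qquad \la\in\Lambda .
\end{equation}

Let $\Phi(z)=\log|E(x+i|y|)|$. By the Cauchy--Riemann equations,
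$\Delta\Phi=2\pi\,d\ph$, where $d\ph$ is regarded as a measure in $\C$
supported on $\R$. We will use the inequality
$|\Theta'(x+iy)|\le|\Theta'(x)|$, $y>0$, from \cite[Lemma 2.1]{BFM}.
It implies that
\begin{equation}\label{theta}
|\Theta(x+iy)-\Theta(x)|\le 2\pi y/d(x),\qquad y>0 .
\end{equation}
Thus the level set $\{|\Theta|<1/2\}$ does not meet the discs $3D_t$.

The next lemma is a form of the Bernstein inequalities weighted by the
distance to a level set, due to Baranov \cite{Bar1} and to Baranov, Fricain
and Mashreghi \cite{BFM}. As in those papers, we use it to compare norms on
nearby sets. In our setting the proof is short. We denote by $\mathcal M$ the
Hardy--Littlewood maximal operator.

\begin{Lem}\label{Lbern}
Let $F\in\HE$ and $f=F/E$. Then
\begin{equation}\label{bern}
\sup_{2D_t}\big(|f|+d(t)|f'|\big)\le C\mathcal Mf(t),\qquad t\in\R .
\end{equation}
Consequently,
\begin{enumerate}
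\item[(a)] $\|f\|_\Lambda\le C\|f\|_p$ for every separated $\Lambda$;
\item[(b)] $|F(z)|e^{-\Phi(z)}\le C\|f\|_p\,(d(x)+|y|)^{-1/p}$ for $z\in\C$;
\item[(c)] there is $\tau\in(0,\kappa)$, independent of $F$, such that
$\|f\|_p\le2\|f(x+i\tau d(x))\|_{L^p(dx)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (\ref{theta}), $|\Theta|\ge1/2$ in the upper half of $3D_t$. Hence $f$ is
analytic in $3D_t$, and $|f|\le2|F|e^{-\Phi}$ there. In each half-plane
$|F|e^{-\Phi}$ is majorized by the Poisson integral of $|f|$, so its mean over
$3D_t$ is at most $C\mathcal Mf(t)$. Now (\ref{bern}) follows from the Cauchy
estimates. Integrating its $p$-th power in $t$, we get (a), and also (b) for
$|y|\le\kappa d(x)$. For other $z$, (b) is the usual estimate in $H^p$.
Finally, the $L^p$ norm of $f(x)-f(x+i\tau d(x))$ is at most
$C\tau\|f\|_p$, which gives (c).
\end{proof}

\begin{Lem}\label{Lcauchy}
Let $\Lambda$ be separated and $c\in\ell^p(\Lambda)$. Put
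\[
S(z)=\sum_\la\frac{c_\la d(\la)}{z-\la},\qquad
S_1(x)=\sum_{\la\notin2D_x}\frac{c_\la d(\la)}{x-\la},\qquad
S_2(x)=\sum_\la\frac{|c_\la|\,d(\la)^2}{(d(\la)+|x-\la|)^2}.
\]
Then the norms of $S_1(x)$, $S_2(x)$ and $S(x+i\tau d(x))$ in $L^p(dx)$ are
at most $C\|c\|_\Lambda$.
\end{Lem}

\begin{proof}
The series converge absolutely by (\ref{sum}) and H\"older's inequality. For
small $\delta>0$, the intervals $J_\la$ with center $\la$ and length
$\delta d(\la)$ are disjoint. Let $h=c_\la/\delta$ on $J_\la$ and $h=0$
elsewhere, so that $\|h\|_p\asymp\|c\|_\Lambda$. For $u\ge0$ we have
$\int S_2u\le C\int|h|\,\mathcal Mu$, and the bound for $S_2$ follows by
duality.

If $\la\in2D_x$, then $d(\la)\asymp d(x)$. If $\la\notin2D_x$, then
$d(\la)\le C|x-\la|$, and so $\dist(x,J_\la)>|x-\la|/2$ provided that
$\delta$ is small. Therefore
\[
\Big|S_1(x)-\int_{|t-x|>\kappa d(x)}\frac{h(t)\,dt}{x-t}\Big|\le CS_2(x)
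\]
and $|S(x+i\tau d(x))-S_1(x)|\le CS_2(x)+C\mathcal Mh(x)$. It remains to use
the boundedness of the maximal Hilbert transform in $L^p$.
\end{proof}

\begin{Lem}\label{Lclark}
We have $|E-E^*|\asymp e^\Phi\rho_T$ in $\C$.
\end{Lem}

\begin{proof}
We must show that $|1-\Theta(z)|\asymp\min\{1,\,y/d(x)+\dist(\ph(x),\Z)\}$
for $y\ge0$. The upper bound follows from (\ref{theta}). The function
$u=\operatorname{Re}(1-\Theta)$ is the Poisson integral of $1-\cos2\pi\ph$.
If $y\ge d(x)$, the Poisson kernel at $z$ varies by a bounded factor on each
cell, whence $u(z)\ge c$. Since $u(x+iy)/y$ decreases in $y$, we have
$u(z)\ge cy/d(x)$ for $y\le d(x)$. Together with the inequality
$|1-\Theta(z)|\ge|1-\Theta(x)|-2\pi y/d(x)$, this gives the lower bound.
\end{proof}

We separate logarithmic singularities from potentials by local averaging, in
the spirit of \cite{BO}. Fix a smooth radial probability density with compact
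support in the unit disc, and let $\mu_t$ be the probability measure obtained
by moving it to $D_t$ by a translation and a dilation. For a function $h$ in
$\C$ and a real measure $\eta$ on $\R$, put
\[
h^\sharp(t)=\int h\,d\mu_t,\qquad \eta^\sharp=\int\mu_t\,d\eta(t).
\]
We call $\eta$ \emph{negligible} if $2\pi\eta^\sharp=\Delta V$ for a bounded
function $V$ in $\C$.

The function $\ell_t(z)=\log|z-t|-\int\log|z-w|\,d\mu_t(w)$ vanishes outside
$D_t$, equals $\log(|z-t|/d(t))+O(1)$ in $D_t$, and satisfies
$\Delta\ell_t=2\pi(\delta_t-\mu_t)$. So, for real $s\in L^\infty(\R)$,
\begin{equation}\label{Ps}
P_s=\int\ell_t\,s(t)\,d\ph(t)\ \text{ is bounded},\qquad
\Delta P_s=2\pi\big(s\,d\ph-(s\,d\ph)^\sharp\big).
\end{equation}
In particular, $s\,d\ph$ is negligible if it is the Laplacian of a bounded
function. We write $\delta_\Lambda=\sum_{\la\in\Lambda}\delta_\la$.

\begin{Lem}\label{Lgen}
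Let $\Lambda$ and $Z$ be separated sequences, and let the measure
$\delta_\Lambda\pm\delta_Z-d\ph$ be negligible for one choice of the sign.
Then there is a meromorphic function $G$ such that, with the same sign,
\begin{equation}\label{G}
|G|\asymp e^{\Phi}\rho_\Lambda\,\rho_Z^{\pm1}\qquad\text{in }\C .
\end{equation}
\end{Lem}

\begin{proof}
Let $V$ be the corresponding bounded function, and put
\[
u=\Phi+V-P_1+\sum_{\la\in\Lambda}\ell_\la\pm\sum_{\zeta\in Z}\ell_\zeta .
\]
Then $\Delta u=2\pi(\delta_\Lambda\pm\delta_Z)$, so $u=\log|G|$ with $G$
meromorphic. By separation, $\sum_\Lambda\ell_\la=\log\rho_\Lambda+O(1)$,
and the same holds for $Z$.
\end{proof}

Note that the union of $\Lambda$ and $Z$ is not required to be separated.

\section{Green functions and Parreau--Widom sums}

Let $U$, $x$, $g$, $W=W(U,x)$ and $X=X(U,x)$ be as in the Introduction. Put
$K=\R\setminus U$, extend $g$ by zero to $K$, and let $\omega$ be the harmonic
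measure of $\Omega_U$ at $x$. The function $g$ is symmetric with respect to
$\R$ and tends to zero at infinity. It is the logarithmic potential of
$\omega-\delta_x$, so that $\Delta g=2\pi(\omega-\delta_x)$. In $\C_+$ it is the
Poisson integral of its boundary values. Hence $g(t+iy)/y$ decreases in $y$,
and
\begin{equation}\label{mean}
\frac1{r^2}\int_{|z-t|<r}g\,dA\asymp g(t+ir),\qquad t\in\R,\ r>0,
\end{equation}
with absolute constants, because each Poisson kernel has these properties.
Here $dA$ is the area measure.

Suppose that $U$ has $m+1$ components. The map $w=1/(x-z)$ takes
$K\cup\{\infty\}$ onto a union $\widetilde K$ of $m+1$ compact intervals,
with endpoints $e_1,\dots,e_{2m+2}$, and $0\in\widetilde K$. It takes $g$ to
the Green function $\tilde g$ with pole at infinity, and $\omega$ to the
equilibrium measure $\tilde\omega$. By the classical formula
\cite[Section 14]{Wid},
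\begin{equation}\label{equil}
\tilde\omega'(w)=\frac1\pi\prod_{j=1}^m|w-w_j|\prod_{i=1}^{2m+2}|w-e_i|^{-1/2},
\qquad w\in\widetilde K,
\end{equation}
where the $w_j$ are the critical points of $\tilde g$, one in each bounded gap
of $\widetilde K$. Thus on each component $J\not\ni x$ of $U$ the function $g$
increases up to a point $c_J$ and then decreases, and $W=\sum g(c_J)$. On the
remaining component, $g$ is monotone on each side of $x$.

The following version of Jensen's inequality explains the appearance of $W$.
The relation between the entropy of harmonic measure and the critical values
of the Green function is well known; see, e.g., \cite{JW}.

\begin{Prop}\label{Pjensen}
Let $F\in\HE$ vanish on a set $\Gamma\subset\R$, let $f=F/E$, and let
$|f(x)|=1$. Then
\[
\sum_{\la\in\Gamma}g(\la)\le X+\frac Wp+
\frac1p\log\frac{\|f\|_p^p}{2\pi\dist(x,K)} .
\]
\end{Prop}

\begin{proof}
The function $u=\log|F|-\Phi$ satisfies $\Delta u\ge2\pi(\delta_\Gamma-d\ph)$.
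In each half-plane it is majorized by the Poisson integral of $\log|f|$, so
the point at infinity makes no positive contribution to the Poisson--Jensen
formula in $\Omega_U$. Hence
\[
0=u(x)\le\int\log|f|\,d\omega-\sum_{\la\in\Gamma}g(\la)+X .
\]
By the concavity of the logarithm,
\[
p\int\log|f|\,d\omega\le\log\|f\|_p^p+\int\log\omega'\,d\omega .
\]
We have $\omega'(t)=w^2\tilde\omega'(w)$ for $w=1/(x-t)$, and
$\int\log|w-a|\,d\tilde\omega(w)=\log\capa\widetilde K+\tilde g(a)$ for all
$a\in\C$. Therefore (\ref{equil}) gives
\[
\int\log\omega'\,d\omega=W+\log\frac{\capa\widetilde K}{\pi}.
\]
Finally, $\widetilde K$ lies in an interval of length $2/\dist(x,K)$, so its
capacity is at most $1/(2\dist(x,K))$.
\end{proof}

\begin{Lem}\label{Lgreen}
Let $(U,x)$ be adapted, and put $g_n=g(t_n+id(t_n))$. The following estimates
hold with constants independent of $(U,x)$.
\begin{enumerate}
\item[(a)] For $t\in I_n$ we have $g^\sharp(t)\asymp g_n\asymp g_{n+1}$ and
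$|(g^\sharp)'(t)|\le C\ph'(t)\min\{1,g_n\}$. Also,
$\int_{I_n}g\,d\ph\le Cg_n$.
\item[(b)] For every $R>0$, the sum of $g_n$ over the cells $I_n$ within phase
distance $R$ of $K$ is at most $C_R$.
\item[(c)] $\sup_ng_n\le C(1+\sqrt X)$.
\item[(d)] $\Var_\R g^\sharp\le2W+C(1+\sqrt X)$.
\item[(e)] If $J\not\ni x$ is a component of $U$ and $c_J\in I_n$, then
$g(c_J)\le Cg_n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The first statement follows from (\ref{mean}) and Harnack's inequality in
$\C_+$, and the last one from the Poisson representation. Differentiating the
density of $\mu_t$ in $t$ and using (\ref{mean}), we get
$|(g^\sharp)'(t)|\le Cg_n/d(t)$. If we change variables to the unit disc and
differentiate $g$ instead, we get
$|(g^\sharp)'(t)|\le C\int|\nabla g|\,d\mu_t$. This is at most $C/d(t)$,
because $|\nabla g(z)|\le\int|z-s|^{-1}d(\omega+\delta_x)(s)$.

(b) The set $K$ is a union of cells. If $I_n\subset K$, then inside $I_n$
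\[
\omega'(t)=\frac1\pi\,\partial_yg(t+i0)\ge\frac{g(t+id(t_n))}{\pi d(t_n)},
\]
and so $g_n\le C\omega(I_n)$. Thus the sum over the cells of $K$ is bounded.
Now use $g_n\asymp g_{n+1}$.

(c) If $D_t\cap K=\emptyset$, then $g$ is superharmonic in $D_t$ and
$g^\sharp(t)\le g(t)$. Together with (a) and (b), this gives
$\int g^\sharp d\ph\le X+C$. By (a), $g^\sharp$ is a Lipschitz function of the
variable $\ph$. Hence $(\sup g^\sharp)^2\le C\int g^\sharp d\ph$.

(d) By (a) and (b), the cells which meet $K\cup\{x\}$ contribute a bounded
amount. On the other cells $g^\sharp=g$ by the mean value property. Those which
lie in components not containing $x$ contribute at most $2W$. If $x=t_k$, the
rest contribute at most $g(t_{k-1})+g(t_{k+1})\le Cg_k$, and we apply (c).

(e) A cell of $K$ lies between $c_J$ and $x$. Hence $g$ is subharmonic in
$D_{c_J}$, and $g(c_J)\le g^\sharp(c_J)$.
\end{proof}

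\section{A multiplier theorem}

A real measure $\eta$ on $\R$ is called \emph{balanced}, with constant $B$, if
$|\eta|(I_n)\le B$ for all $n$ and $|\eta(J)|\le B$ for all bounded intervals
$J$. The following theorem is the main step of the paper.

\begin{Thm}\label{Tmult}
Assume {\rm(W)}. Let $\eta$ be a balanced measure, and let $a$ be a measurable
function on $\R$ with $0<\inf a\le\sup a<\infty$. Then there is a separated
sequence $Z\subset\R$ such that $\delta_Z-a\,d\ph-\eta$ is negligible.
\end{Thm}

\begin{proof}
Put $\eps=\frac12\inf a$. For a real measurable function $s$ with
$|s|\le\eps$, define $Z(s)=\{\zeta_j(s)\}_{j\in\Z}$ by
\[
\int_0^{\zeta_j(s)}(a+s)\,d\ph=j .
\]
The sequences $Z(s)$ are uniformly separated, and each $\zeta_j(s)$ is
continuous under weak$^*$ convergence of $s$. The measures
\[
\eta_s=\delta_{Z(s)}-(a+s)\,d\ph-\eta
\]
are balanced with a constant $B$ independent of $s$.

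\smallskip
\emph{Step 1: a fixed point.} Fix $N\ge2$, and let $J_N=[t_{-N},t_N]$ and
$U_N=(t_{-N-1},t_{N+1})$. Let $\psi$ be the continuous function which equals $1$
on $J_{N-1}$, vanishes outside $J_N$, and is linear on the two remaining cells.
Since $\psi$ is an average of indicator functions of intervals, $\psi\eta_s$ is
also balanced with constant $B$.

Let $\mathcal B$ be the set of real functions $s$ which vanish outside $J_N$
and satisfy $|s|\le\eps$. It is convex, and it is compact and metrizable in the
weak topology of $L^2(J_N)$. For $s\in\mathcal B$ put
\[
\nu_s=(\psi\eta_s)^\sharp+s\,d\ph,\qquad
V_s(z)=-\int \mathcal G(z,w)\,d\nu_s(w),
\]
where $\mathcal G$ is the Green function of $\Omega_{U_N}$. The measure $\nu_s$
is supported in the compact subset $\bigcup_{t\in J_N}\overline{D_t}$ of this
domain. The function $V_s$ is continuous on the Riemann sphere, vanishes on
$\R\setminus U_N$ and at infinity, and satisfies $\Delta V_s=2\pi\nu_s$ in
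$\Omega_{U_N}$.

If $s_j\to s$ in $\mathcal B$, then $V_{s_j}\to V_s$ pointwise. Indeed,
$\psi\,\mathcal G(z,\cdot)^\sharp$ is continuous with compact support, and
$\mathcal G(z,\cdot)\in L^2(J_N)$. Hence the map which takes $s$ to the
restriction of $\max\{-\eps,\min\{V_s,\eps\}\}$ to $J_N$ is a continuous map of
$\mathcal B$ into itself. By the Schauder--Tychonoff theorem, it has a fixed
point $s$. Writing $V=V_s$, we have
\begin{equation}\label{fix}
s=\eps\ \text{ on }J_N\cap\{V\ge\eps\},\qquad
s=-\eps\ \text{ on }J_N\cap\{V\le-\eps\}.
\end{equation}

\smallskip
\emph{Step 2: $V$ is bounded independently of $N$.} Let $m=\max V$ and
$v=m-V\ge0$. For $t\in J_N$, the disc $2D_t$ lies in $\Omega_{U_N}$, and
$|\Delta v|\le C(d(t)^{-2}dA+d\ph)$ in this disc. The Green potential of the
last measure in $2D_t$ is bounded by a constant. So Harnack's inequality shows
that $v+1$ varies by a bounded factor on $\overline{D_t}$. Chaining a bounded
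number of such discs, we find a constant $A\ge1$, independent of $N$, such that
\begin{equation}\label{harn}
v(z)+1\le A\,(v(z')+1),\qquad z,z'\in\bigcup_{t\in I_n}\overline{D_t},
\quad I_n\subset J_N .
\end{equation}

Let $R>A^2$, and suppose that $m>R+\eps$. By the maximum principle, $v$ vanishes
at a point of the support of $\nu_s$. By (\ref{harn}), there is
$x\in T\cap J_N$ with $v(x)+1\le A$. Let $K$ be the union of $\R\setminus U_N$
and of all cells $I_n\subset J_N$ with $\max_{I_n}v\ge R$. By (\ref{harn}), and
since $v=m$ on $\R\setminus U_N$,
\[
v+1\ge R/A>A\qquad\text{on }K .
\]
Thus $x$ belongs to $U=\R\setminus K$, and the pair $(U,x)$ is adapted. Let
$g,\omega,W,X$ correspond to this pair. The Riesz formula in
$\Omega_U\subset\Omega_{U_N}$ reads
\begin{equation}\label{riesz}
v(x)=\int v\,d\omega+\int g^\sharp\psi\,d\eta_s+\int gs\,d\ph .
\end{equation}

The function $g^\sharp$ tends to zero at infinity. Integration by parts and
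Lemma \ref{Lgreen}(d) give
\[
\Big|\int g^\sharp\psi\,d\eta_s\Big|\le B\Var_\R g^\sharp
\le2BW+C(1+\sqrt X).
\]
On $U\cap J_N$ we have $v<R$, so $V>\eps$, and $s=\eps$ by (\ref{fix}). The set
$U\setminus J_N$ is covered by two cells which meet $K$. Hence, by
Lemma \ref{Lgreen}(a),(b), the last term in (\ref{riesz}) is at least
$\eps X-C$. We conclude that
\[
A\ge v(x)+1\ge R/A+\eps X-2BW-C(1+\sqrt X).
\]
By (W), the right-hand side is at least $R/A-C_0$, where $C_0$ depends neither
on $N$ nor on $R$. For $R=A(A+|C_0|+1)$ this is a contradiction. Thus
$V\le R+\eps$.

The argument used only (\ref{fix}), the bound $|s|\le\eps$, and the fact that
$\psi\eta_s$ is balanced with constant $B$. So it applies to $-V$ as well.

\smallskip
\emph{Step 3: passage to the limit.} Denote the functions just obtained by
$s^{(N)}$ and $V^{(N)}$. Along a subsequence they converge weak$^*$ to some
$s\in L^\infty(\R)$ with $|s|\le\eps$ and some $V\in L^\infty(\C)$. Then
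$\zeta_j(s^{(N)})\to\zeta_j(s)$ for all $j$. Therefore, in the sense of
distributions in $\C$,
\[
\Delta V=2\pi(\eta_s^\sharp+s\,d\ph)
=2\pi\big(\delta_{Z(s)}-a\,d\ph-\eta\big)^\sharp+\Delta P_s .
\]
By (\ref{Ps}), the sequence $Z=Z(s)$ has the required property.
\end{proof}

\section{Sufficiency of the density conditions}

The passage from a generating function to sampling and interpolation uses
Lagrange series, in the usual way.

\begin{Prop}\label{Plagr}
Let $\Lambda$ and $Z$ be separated, and let a meromorphic function $G$ satisfy
{\rm(\ref{G})}. If the sign is $+$, then $\Lambda$ is interpolating for $\HE$.
If the sign is $-$, then $\Lambda$ is sampling, and
\begin{equation}\label{lagr}
\frac{F(z)}{G(z)}=\sum_{\la\in\Lambda}
\frac{\operatorname{Res}_\la(F/G)}{z-\la},\qquad F\in\HE .
\end{equation}
\end{Prop}

\begin{proof}
Let the sign be $+$, so that $G$ is entire. Choose $\delta\in(0,\kappa)$ so
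small that each disc $|z-\la|\le\delta d(\la)$, $\la\in\Lambda$, contains at
most one point of $Z$ and no point of $\Lambda\setminus\{\la\}$. Put
\[
F_\la(z)=\beta_\la\frac{d(\la)G(z)}{z-\la}\qquad\text{or}\qquad
F_\la(z)=\beta_\la\frac{d(\la)^2G(z)}{(z-\la)(z-\zeta)},
\]
according as this disc contains no point of $Z$ or contains $\zeta\in Z$. The
constant $\beta_\la$ is determined by $F_\la(\la)=E(\la)$, and
$|\beta_\la|\asymp1$ by (\ref{G}). The function $F_\la$ vanishes on
$\Lambda\setminus\{\la\}$. By (\ref{rho}),
\[
|F_\la(z)|e^{-\Phi(z)}\le C\Big(\frac{d(\la)}{d(\la)+|z-\la|}\Big)^k,
\]
with $k=1$ in the first case and $k=2$ in the second. In particular,
$F_\la\in\HE$.

Let $c$ be a finite sequence and $x\in\R$. In $\sum c_\la F_\la(x)/E(x)$, the
terms of the first kind with $\la\notin2D_x$ add up to the bounded function
$G/E$ times a sum of the form $S_1$ from Lemma \ref{Lcauchy}. All other terms
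together are at most $CS_2(x)$ in modulus. Hence the norm of $\sum c_\la F_\la$
is at most $C\|c\|_\Lambda$. So the series converges in $\HE$ for every
$c\in\ell^p(\Lambda)$ and solves the interpolation problem.

Now let the sign be $-$, and let $F\in\HE$, $f=F/E$. Since
$|F/G|\le C|F|e^{-\Phi}/\rho_\Lambda$, the function $F/G$ has at most simple
poles, at the points of $\Lambda$. Its residues have the form $c_\la d(\la)$
with $|c_\la|\le C|f(\la)|$, and $c\in\ell^p(\Lambda)$ by Lemma \ref{Lbern}(a).
Let $S$ be as in Lemma \ref{Lcauchy}. Then $H=F/G-S$ is entire. By
Lemma \ref{Lbern}(b), (\ref{sum}), (\ref{rho}) and H\"older's inequality,
\[
|H(z)|\le C\|f\|_p\,(d(x)+|y|)^{-1/p}/\rho_\Lambda(z).
\]
The mean of $1/\rho_\Lambda$ over the disc with center $z$ and radius
$\kappa d(x)$ is bounded. Hence $|H(z)|\le C\|f\|_p|y|^{-1/p}$ in the whole
plane. Thus $\int_0^{2\pi}|H(re^{i\theta})|\,d\theta\to0$ as $r\to\infty$, and
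$H=0$. This proves (\ref{lagr}).

On the curve $z=x+i\tau d(x)$ we have $|G|\asymp|E|$, and so $|f|\asymp|S|$.
Lemma \ref{Lbern}(c) and Lemma \ref{Lcauchy} give
$\|f\|_p\le C\|f\|_\Lambda$. The reverse inequality is Lemma \ref{Lbern}(a).
\end{proof}

In the next statement we allow a perturbation $b$, which will be needed in
Section 6.

\begin{Cor}\label{Cblocks}
Assume {\rm(W)}. Let $b\in L^\infty(\R)$ be real, with $b\,d\ph$ negligible.
Let $\Lambda$ be separated, let $r$ be a positive integer, and put
$Q_j=[t_{jr},t_{(j+1)r})$ and
\[
\alpha_j=\int_{Q_j}(1+b)\,d\ph-\#(\Lambda\cap Q_j),\qquad j\in\Z .
\]
If $\inf\alpha_j>0$, then $\Lambda$ is interpolating. If $\sup\alpha_j<0$,
then $\Lambda$ is sampling.
\end{Cor}

\begin{proof}
Take the upper sign in the first case and the lower sign in the second. Put
$a=|\alpha_j|/r$ on $Q_j$, and
\[
\eta=\pm\big((1+b)\,d\ph-\delta_\Lambda\big)-a\,d\ph .
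\]
Then $\eta(Q_j)=0$ for all $j$, so $\eta$ is balanced. By Theorem \ref{Tmult},
there is a separated $Z$ such that
$\delta_\Lambda\pm\delta_Z-(1+b)\,d\ph$ is negligible. The same is then true of
$\delta_\Lambda\pm\delta_Z-d\ph$. Apply Lemma \ref{Lgen} and
Proposition \ref{Plagr}.
\end{proof}

\begin{Thm}\label{Tsuff}
Let $\ph$ satisfy {\rm(\ref{LD})}, and let $1<p<\infty$. Statement {\rm(I)} holds
in $\HE$ if and only if $\ph$ satisfies {\rm(W)}. In this case {\rm(S)} holds
as well.
\end{Thm}

\begin{proof}
If (W) holds, then (I) and (S) follow from Corollary \ref{Cblocks} with $b=0$
and $r$ large.

Conversely, assume (I). We will remove a small proportion of the points of
$T$, insert clusters of points near the critical points of a Green function,
and apply Proposition \ref{Pjensen}. For a positive integer $M$ put
\[
Y_n=\Big\{\ph^{-1}\Big(n+\frac13+\frac{l}{3M}\Big):0\le l<M\Big\}\subset I_n .
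\]
Let $(U,x)$ be adapted, let $J\not\ni x$ be a component of $U$, and let
$c_J\in I_n$. For $\la\in Y_n$ the function $g$ is harmonic in $D_\la$, so
$g(\la)=g^\sharp(\la)\ge c\,g(c_J)$ by Lemma \ref{Lgreen}(a),(e). We may
therefore fix $M$, independent of $(U,x)$ and $J$, such that
\begin{equation}\label{cluster}
\sum_{\la\in Y_n}g(\la)\ge3g(c_J).
\end{equation}

Fix an integer $q\ge3$ and put $R=2Mq$. Call a set $\mathcal A\subset\Z$
\emph{sparse} if its points are at mutual distances at least $R$. For such a set
and a residue $j$ modulo $q$, let
\[
\Lambda(j,\mathcal A)=\{t_n:n\not\equiv j\ (\mathrm{mod}\ q)\}
\cup\bigcup_{n\in\mathcal A}Y_n .
\]
This sequence is separated, and its upper density is at most $1-1/q+M/R<1$. So
it is interpolating. By the open mapping theorem, there is a constant $C$ such
that for each of its points $\la$ some $F\in\HE$ vanishes at all its other points
and satisfies $F(\la)=E(\la)$ and $\|F/E\|_p^p\le Cd(\la)$. Let
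$C(j,\mathcal A)$ be the infimum of such constants. It does not decrease when
$\mathcal A$ is enlarged.

We claim that there are $N_0$ and $C_0$ such that $C(j,\mathcal A)\le C_0$ for
all $j$ and all finite sparse sets $\mathcal A$ disjoint from $[-N_0,N_0]$.
Otherwise, for some $j$, we could successively choose finite sparse sets
$\mathcal A_i$ with $C(j,\mathcal A_i)>i$, each at distance at least $R$ from
the preceding ones. Their union $\mathcal A$ would be sparse, with
$C(j,\mathcal A)=\infty$, which is impossible.

Now let $(U,x)$ be adapted, with $x=t_k$. Below, the constants may depend on $q$
but not on $(U,x)$. For each component $J\not\ni x$ choose $n(J)$ with
$c_J\in I_{n(J)}$; these integers are distinct. Discard the components for which
$|n(J)|\le N_0$, and those for which $I_{n(J)}$ is within phase distance $R$ of
$K$. By Lemma \ref{Lgreen}(b),(c),(e), the discarded components contribute at
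most $C(1+\sqrt X)$ to $W$. The remaining integers $n(J)$ form a finite sparse
set $\mathcal A$.

Put $\Sigma=\sum_{n\ne k}g(t_n)$. On a component $J\not\ni x$ the sets
$\{g>h\}$ are intervals, so $\int_Jg\,d\ph\le\sum_{t_n\in J}g(t_n)+g(c_J)$. On
the component of $x$ we use monotonicity, and estimate the integral over
$I_{k-1}\cup I_k$ by Lemma \ref{Lgreen}(a),(c). This gives
\begin{equation}\label{Sigma}
\Sigma\ge X-W-C(1+\sqrt X).
\end{equation}
Choose a residue $j\not\equiv k$ with $\sum_{n\equiv j}g(t_n)\le\Sigma/(q-1)$.
Then $x\in\Lambda(j,\mathcal A)$ and $\dist(x,K)\ge cd(x)$. Apply
Proposition \ref{Pjensen} with $\Gamma=\Lambda(j,\mathcal A)\setminus\{x\}$.
By (\ref{cluster}) and the claim,
\[
\Big(1-\frac1{q-1}\Big)\Sigma+3W\le X+W+C(1+\sqrt X).
\]
Together with (\ref{Sigma}), this yields $W\le X/(q-1)+C(1+\sqrt X)$. Since $q$
is arbitrary, (W) follows.
\end{proof}

\section{Necessity of the density conditions}

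We first prove Landau-type inequalities with a remainder, valid for every
locally doubling phase. The proof is a comparison of dimensions, in the
tradition of \cite{Lan,RS}. For $J=[\alpha,\beta]$ put
\[
\sigma(J)=\log\Big(2+\frac{|J|}{d(\alpha)}\Big)+
\log\Big(2+\frac{|J|}{d(\beta)}\Big).
\]

\begin{Prop}\label{Plandau}
Let $\Lambda$ be separated. If $\Lambda$ is interpolating for $\HE$, then
$\#(\Lambda\cap J)\le\ph(J)+C\sigma(J)$ for all compact intervals $J$. If
$\Lambda$ is sampling, then $\#(\Lambda\cap J)\ge\ph(J)-C\sigma(J)$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lclark}, both parts of Proposition \ref{Plagr} apply to the
sequence $T$, with $Z=\emptyset$ and $G=E-E^*$. So $F\mapsto(F/E)|_T$ is an
isomorphism of $\HE$ onto $\ell^p(T)$. The operator
$\mathcal R:(F/E)|_T\mapsto(F/E)|_\Lambda$ is bounded from $\ell^p(T)$ to
$\ell^p(\Lambda)$. By (\ref{lagr}), its matrix entries for $\la\ne t_n$ are
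\[
\frac{\Theta(\la)-1}{2\pi i}\cdot\frac{d(t_n)}{\la-t_n}.
\]

Let $e$ be an endpoint of $J$. Consider a block of this matrix in which one of
the variables $\la$, $t_n$ runs over the points in $J$, and the other over the
points on the opposite side of $e$. We claim that, for $0<\eps<1$, this block
differs by at most $C\eps$ in norm from an operator of rank at most
$C\sigma(J)/\eps$.

The points in $D_e$ account for a bounded number of rows and columns, which we
may remove. Every other point $t$ satisfies $d(t)\le C|t-e|$. So the matrix
\[
\frac{d(t_n)}{|\la-t_n|}=\frac{d(t_n)}{|\la-e|+|t_n-e|}
\]
defines an operator of norm at most $C$. To see this, replace each point $t$ by
an interval of length $\delta d(t)$, as in Lemma \ref{Lcauchy}, and use the
boundedness of the kernel $1/(u+v)$ on $L^p(0,\infty)$. Now, in the factor
$1/(\la-t_n)$, move the variable which lies in $J$ away from $e$ to the next
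point whose distance to $e$ has the form $\kappa d(e)(1+\eps)^l$,
$l=0,1,\dots$ Each entry changes by a relative error at most $\eps$. At most
$C\sigma(J)/\eps$ values of $l$ occur, and the rows (or columns) with the same $l$
become proportional. This proves the claim.

Let $\Lambda$ be interpolating. The rows of $\mathcal R$ with $\la\in J$ define
an operator which maps the unit ball onto a set containing a ball of
$\ell^p(\Lambda\cap J)$ centered at zero, of radius independent of $J$. By the
claim, this operator is within $C\eps$ of an operator of rank at most
$\#(T\cap J)+C\sigma(J)/\eps$. For a fixed small $\eps$ the latter is still onto,
so its rank equals $\#(\Lambda\cap J)$.

Let $\Lambda$ be sampling. The restriction of $\mathcal R$ to $\ell^p(T\cap J)$
is bounded below uniformly in $J$. It is within $C\eps$ of an operator of rank at
most $\#(\Lambda\cap J)+C\sigma(J)/\eps$. For a fixed small $\eps$ the latter is
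injective, so its rank equals $\#(T\cap J)$.

In both cases it remains to note that $|\#(T\cap J)-\ph(J)|\le1$.
\end{proof}

We can now state our main result.

\begin{Thm}\label{Tmain}
Let $\ph$ satisfy {\rm(\ref{LD})}, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If {\rm(V)} holds, then {\rm(I$'$)} and {\rm(S$'$)} hold in $\HE$.
\item[(b)] If {\rm(W)} holds and {\rm(V)} fails, then both {\rm(I$'$)} and
{\rm(S$'$)} fail.
\item[(c)] The density theorem holds in $\HE$ if and only if $\ph$ satisfies
{\rm(W)} and {\rm(V)}.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) For each endpoint $e$ of an interval $J$, condition (V) gives
\[
|J|\le\ph(J)\max_Jd\le\ph(J)\,d(e)\exp(\eps\ph(J)+C_\eps).
\]
Hence $\sigma(J)=o(\ph(J))$ uniformly as $\ph(J)\to\infty$, and we apply
Proposition \ref{Plandau}.

(b) There are $c>0$ and points $x_k,y_k$ such that
$\log(d(y_k)/d(x_k))\ge c|\ph(y_k)-\ph(x_k)|+k$. Passing to a subsequence, we may
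assume that $y_k>x_k$; the other case is symmetric. Since
$d(y_k)\le d(x_k)+L(y_k-x_k)$, the numbers
$\sigma_k=\log((y_k-x_k)/d(x_k))$ tend to infinity, and
\begin{equation}\label{sigk}
\sigma_k\ge c\,\ph([x_k,y_k])\qquad\text{for large }k .
\end{equation}
Put $r_k=d(x_k)e^{\sigma_k/6}$ if $|x_k|\ge d(x_k)e^{\sigma_k/2}$, and
$r_k=d(x_k)e^{2\sigma_k/3}$ otherwise. Let $R_k=r_ke^{\sigma_k/6}$. We may
assume that the same alternative holds for all $k$. Note that
$\inf_x(|x|+d(x))>0$. So in the first case $|x_k|\to\infty$ and $R_k=o(|x_k|)$,
while in the second $r_k\to\infty$ and $|x_k|=o(r_k)$.

Let $b_k(x)=d(x)/(x-x_k)$ for $r_k<|x-x_k|<R_k$, and $b_k=0$ elsewhere. Then
$|b_k|\le1+L$, and $2\pi b_k\,d\ph=\Delta u_k$, where
\[
u_k(z)=\int_{r_k}^{R_k}\log\Big|\frac{z-x_k-t}{z-x_k+t}\Big|\,\frac{dt}t .
\]
Splitting the integral at $t=|z-x_k|/2$ and $t=2|z-x_k|$, we see that
\[
|u_k(z)|\le C\min\Big\{1,\ \frac{|z-x_k|}{r_k},\ \frac{R_k}{|z-x_k|}\Big\}.
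\]
Thus the functions $u_k$ are uniformly bounded, each of them vanishes at
infinity, and in both cases $u_k\to0$ locally uniformly. The supports of the
$b_k$ leave every compact set. So, after passing to a subsequence, these
supports are disjoint and $\sum|u_k|$ is bounded.

Put $b=(2+2L)^{-1}\sum b_k$. Then $|b|\le1/2$ and $b\,d\ph$ is negligible. The
interval $J_k=[x_k+r_k,x_k+R_k]$ lies in $[x_k,y_k]$. By (\ref{sigk}), there is
$\gamma\in(0,1/4)$ such that
\[
\int_{J_k}b\,d\ph=\frac{\sigma_k}{12(1+L)}\ge2\gamma\,\ph(J_k).
\]
The equality also shows that $\ph(J_k)\to\infty$. Define the separated sequences
\[
\Lambda_\pm=\Big\{x:\int_0^x\big(1\pm(b-\gamma)\big)\,d\ph\in\Z\Big\}.
\]
By Corollary \ref{Cblocks}, applied with $\pm b$ and $r>2/\gamma$, the sequence
$\Lambda_+$ is interpolating and $\Lambda_-$ is sampling. Counting their points
in $J_k$, we get $D^+(\Lambda_+)\ge1+\gamma$ and $D^-(\Lambda_-)\le1-\gamma$.

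(c) Combine (a), (b) and Theorem \ref{Tsuff}.
\end{proof}

\section{An explicit condition and examples}

We first show that the linear bound in the definition of doubling can be
replaced by any bound at all.

\begin{Thm}\label{Tweak}
Let $\ph$ satisfy {\rm(\ref{LD})}, and assume that
\begin{equation}\label{weak}
\sup\{\ph(2J):\ph(J)\le r\}<\infty\qquad\text{for every }r>0,
\end{equation}
where $J$ runs over bounded intervals. Then the density theorem holds in $\HE$
for all $p\in(1,\infty)$.
\end{Thm}

\begin{proof}
By (\ref{weak}), the quantity $r(R)=\inf\{\ph(J):\ph(2J)\ge R\}$ tends to
infinity with $R$.

Let $(U,x)$ be adapted. The points $c_J$ within phase distance $R$ of $K$
contribute at most $C_R$ to $W$, by Lemma \ref{Lgreen}(b),(e). For any other
point $c_J$, let $J'$ be the interval with center $c_J$ and length
$\dist(c_J,K)$. Then $\ph(2J')\ge R$. The function $g$ is positive and harmonic
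in the disc with diameter $2J'$, so $g\ge g(c_J)/3$ on $J'$. Hence
$r(R)\,g(c_J)\le3\int_Jg\,d\ph$. Thus $W\le3X/r(R)+C_R$, which proves (W).

Next, for $x\in\R$ and $j\ge0$, let $J_j=[x+2^jd(x),\,x+2^{j+1}d(x)]$. The
interval $4J_j$ contains $[x,x+2^jd(x)]$, so
$\ph(4J_j)\ge L^{-1}\log(1+2^jL)$ by the Lipschitz condition. Hence
$\ph(J_j)\to\infty$ as $j\to\infty$, uniformly in $x$. The same holds to the left
of $x$. Summing over $j$, we get
\[
\log\big(2+|y-x|/d(x)\big)\le\eps|\ph(y)-\ph(x)|+C_\eps,\qquad x,y\in\R .
\]
Since $d(y)\le d(x)+L|y-x|$, this implies (V).
\end{proof}

\begin{Cor}\label{Csmooth}
Let $\ph$ satisfy {\rm(\ref{LD})}, and let $\ph'\asymp1/d_0$, where $d_0$ is a
positive $C^1$ function with $d_0'(x)\to0$ as $|x|\to\infty$. Then the density
theorem holds in $\HE$ for all $p\in(1,\infty)$.
\end{Cor}

\begin{proof}
Fix $r$, and let $\ph(J)\le r$. If $x$ is the center of $J$, then
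$|J|\le C_r\,d_0(x)$. Since $d_0(x)=o(|x|)$ and $d_0'\to0$, for large $|x|$ we
have $d_0\ge d_0(x)/2$ on $2J$, and so $\ph(2J)\le C_r'$. The remaining intervals
lie in a fixed compact set. Thus (\ref{weak}) holds.
\end{proof}

The next lemma supplies phases with a prescribed size of the derivative.

\begin{Lem}\label{Lreal}
For every positive Lipschitz function $d_0$ on $\R$ there is a function $E$
whose phase satisfies {\rm(\ref{LD})} and $\ph'\asymp1/d_0$.
\end{Lem}

\begin{proof}
Define $x_n$ by $\int_0^{x_n}dt/d_0(t)=n$, and put $z_n=x_n+id_0(x_n)$,
$n\in\Z$. Then
\[
\frac1\pi\sum_n\frac{\operatorname{Im}z_n}{|x-z_n|^2}\asymp\frac1{d_0(x)} .
\]
The upper bound is proved as (\ref{sum}), and the lower bound comes from the term
with $x_n\le x<x_{n+1}$. So $(z_n)$ is a Blaschke sequence tending to infinity,
and the left-hand side is $\ph'(x)$ for its Blaschke product. Like every
meromorphic inner function, this product has the form $E^*/E$ (see \cite{HM}).
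Since $|x-z_n|\ge cd_0(x)$, termwise differentiation gives
$|\ph''|\le C\ph'/d_0$.
\end{proof}

\begin{example}
Let $\alpha>0$. By Lemma \ref{Lreal} and Corollary \ref{Csmooth}, there are
locally doubling phases with $\ph'(x)$ comparable to each of the functions
\[
\exp(|x|^\alpha),\qquad \exp\exp|x|,\qquad \frac{\log^\alpha(2+|x|)}{1+|x|},
\]
and the density theorem holds for all such phases. None of them is doubling.
\end{example}

\begin{example}
Let $\ph$ satisfy (\ref{LD}) and $\ph'(x)\asymp1/(1+|x|)$. This is the case when
$\Theta$ is the Blaschke product with zeros $i2^n$, $n\ge1$, the example of a
locally doubling, non-doubling phase given in \cite{MNO}. Clearly (V) fails.
We show that (W) holds, so that (I) and (S) are true while (I$'$) and (S$'$) are
false.

Fix a large $R$. Let $(U,x)$ be adapted, and for a component $J\not\ni x$ consider
the annulus $|c_J|/R<|z|<R|c_J|$. It meets at most $C_R$ cells. The components
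for which $|c_J|\le R$, or for which the annulus meets $K\cup\{x\}$, contribute
at most $C_R(1+\sqrt X)$ to $W$, by Lemma \ref{Lgreen} and Harnack's inequality
in $\C_+$. For any other component, $g$ is positive and harmonic in the annulus.
Its circular means form a positive affine function of $\log|z|$. By Harnack's
inequality on circles, $g\ge c\,g(c_J)$ for $|c_J|/\sqrt R<|z|<\sqrt R\,|c_J|$,
with $c$ independent of $R$. Hence $\int_Jg\,d\ph\ge c\,g(c_J)\log R$. Thus
$W\le CX/\log R+C_R(1+\sqrt X)$, and (W) follows.
\end{example}

Finally, we show that (W) can fail while (V) holds. So neither condition in
Theorem \ref{Tmain}(c) can be omitted.

\begin{Thm}\label{Tcounter}
There exist a function $E$ whose phase has bounded derivative and satisfies
{\rm(\ref{LD})} and {\rm(V)}, and a separated sequence $\Lambda\subset\R$ with
$D^+(\Lambda)=0$, such that $\Lambda$ is not interpolating for $\HE$ for any
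$p\in(1,\infty)$.
\end{Thm}

\begin{proof}
Let $\mathcal C_0\subset[0,1]$ be the ternary Cantor set, and let
$\mathcal C=\bigcup_{m\ge0}3^m\mathcal C_0$. By a \emph{gap} we mean a bounded
component of $\R\setminus\mathcal C$. For $t$ in a gap $J$ put
\[
d_0(t)=1+\frac{r(t)}{\log(e|J|/r(t))},\qquad r(t)=\dist(t,\mathcal C),
\]
and let $d_0=1$ outside the gaps. In a gap, $|d_0'|\le2/\log(e|J|/r)\le2$ almost
everywhere. So Lemma \ref{Lreal} provides $E$ with $\ph'\asymp1/d_0\le1$.

It suffices to check (V) with $d_0$ in place of $d$. Since $d_0=1$ outside the
gaps, we may also assume that the two points lie in the same half of a gap $J$.
Given $\eps>0$, there is $c_\eps>0$ such that $|(\log d_0)'|\le\eps\ph'$ where
$r\le c_\eps|J|$. On the rest of this half, $d_0$ varies by a factor at most
$C_\eps$. This proves (V).

Let $Q_n=[2\cdot9^n,3\cdot9^n]$, $n\ge1$. The set $\mathcal C\cap Q_n$ is similar
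to $\mathcal C_0$. Let $U_n$ be the union of its gaps of the first $n$
generations. Fix an integer $M$, to be chosen below, and form $\Lambda$ by placing
$M$ equally spaced points in the middle third of each component $J$ of each
$U_n$. On this middle third $d\asymp|J|$, so $\Lambda$ is separated. Each
component of $U_n$ is flanked on both sides by intervals of length $3^n$ which
contain no points of $\Lambda$. Each of these intervals contains $2^n$ disjoint
unit intervals on which $d_0\le2$. So a cluster in $U_n$ is at phase distance at
least $c2^n$ from all other clusters. Since each $U_n$ contains finitely many
clusters, $D^+(\Lambda)=0$.

Let $J_0$ be the central gap of $Q_n$, and let $x\in\Lambda\cap J_0$. Let
$g,\omega,K,W,X$ correspond to $(U_n,x)$. Note that
$\dist(x,K)\ge|J_0|/3\asymp d(x)$. We prove that
\begin{equation}\label{three}
\sum_{\la\in\Lambda\setminus\{x\}}g(\la)\ge c_1MW,\qquad
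X\le C_1(W+1),\qquad W\ge c_2(n-1),
\end{equation}
with constants independent of $n$ and $M$.

By self-similarity, $\capa(\mathcal C\cap[\xi-r,\xi+r])\ge cr$ for all
$\xi\in\mathcal C$ and $r>0$. We use the standard consequence of this capacity
density condition (see \cite{An}): there is $\beta>0$ such that, if $u\ge0$ is
continuous and subharmonic in $\{|z-\xi|<r\}$, where $\xi\in\mathcal C$, and
vanishes on $\mathcal C$, then $u(z)\le C(|z-\xi|/r)^\beta\sup u$.

For a component $J\ne J_0$ of $U_n$ with midpoint $m_J$, put $h_J=g(m_J+i|J|)$.
By Harnack's inequality, $g(t)\asymp h_J$ for $t\in J$ with $r(t)\ge|J|/8$. If
$\xi$ is an endpoint of $J$, then $g$ is subharmonic in $\{|z-\xi|<|J|/4\}$. By
(\ref{mean}), $g\le Ch_J$ in $\{|z-\xi|<|J|/8\}$. Therefore
\[
g(t)\le Ch_J\,(r(t)/|J|)^\beta,\qquad t\in J .
\]
In particular, $\max_Jg\asymp h_J$, which gives the first inequality in
(\ref{three}). Moreover,
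\[
\int_Jg\,d\ph\le Ch_J\int_0^{|J|/2}\Big(\frac r{|J|}\Big)^\beta
\log\frac{e|J|}r\,\frac{dr}r\le Ch_J .
\]
On $J_0$, we majorize $g$ by the Green function of the complement of
$\mathcal C\cap Q_n$. After rescaling, this is the Green function of a fixed
domain, with the pole in a fixed compact set. Its logarithmic singularity is
integrable, and the same computation near the endpoints gives
$\int_{J_0}g\,d\ph\le C$. This proves the second inequality.

For the third one, note that $\omega(Q_n)\ge c$. Indeed, by the maximum principle,
$\omega(Q_n)$ is at least the harmonic measure of $\mathcal C\cap Q_n$ at $x$ in
the complement of $\mathcal C\cup(\R\setminus Q_n)$. After rescaling, this domain
does not depend on $n$ either. Now let $Q$ be one of the $2^j$ closed intervals of
generation $j$ in the construction of $\mathcal C\cap Q_n$, where $1\le j\le n-1$,
and let $J\subset U_n$ be its central gap. Take a smooth function $\chi\ge0$ which
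equals $1$ on $Q$, vanishes outside the $|Q|/4$-neighborhood of $Q$ in $\C$, and
satisfies $|\Delta\chi|\le C|Q|^{-2}$. Then $\chi(x)=0$, and by (\ref{mean})
\[
2\pi\omega(Q)\le\int g\,\Delta\chi\,dA\le Ch_J .
\]
The intervals $Q$ of generation $j$ cover $K\cap Q_n$. So for each $j$ their
central gaps contribute at least $c_2>0$ to $W$. This proves (\ref{three}).

Fix $M>(C_1+1)/c_1$, and suppose that $\Lambda$ is interpolating for $\HE$. Then
there is $F\in\HE$ which vanishes on $\Lambda\setminus\{x\}$ and satisfies
$F(x)=E(x)$ and $\|F/E\|_p^p\le Cd(x)$, with $C$ independent of $n$.
Proposition \ref{Pjensen}, which does not require the pair to be adapted, gives
\[
c_1MW\le X+W+C\le(C_1+1)W+C' .
\]
This is impossible, because $W\to\infty$ as $n\to\infty$.
\end{proof}

Our proof of the necessity of (W) uses only the interpolation statement (I).

\begin{question}
For a locally doubling phase, does (S) alone imply (W)?
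\end{question}

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{Embedding theorems for coinvariant
subspaces of the shift operator. II}, Zap. Nauchn. Sem. POMI \textbf{262} (1999),
5--48.

\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for
domains in $\R^n$}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

\bibitem{AS} Anjali and R. K. Srivastava, \emph{Sampling and interpolation for a
non-doubling measure under suitable conditions}, arXiv:2611.35525.

\bibitem{Bar1} A. Baranov, \emph{Bernstein-type inequalities for
shift-coinvariant subspaces and their applications to Carleson embeddings},
J. Funct. Anal. \textbf{223} (2005), 116--146.

\bibitem{Bar2} A. Baranov, \emph{Stability of bases and frames of reproducing
kernels in model spaces}, Ann. Inst. Fourier \textbf{55} (2005), 2399--2422.

\bibitem{BFM} A. Baranov, E. Fricain and J. Mashreghi, \emph{Weighted norm
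inequalities for de Branges--Rovnyak spaces and their applications}, Amer. J.
Math. \textbf{132} (2010), 125--155.

\bibitem{Ber} A. Bergman, \emph{Inner approximations of doubling weights with
applications to Beurling--Malliavin theory in Toeplitz kernels},
arXiv:2509.21229.

\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and
sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math.
\textbf{464} (1995), 109--128.

\bibitem{Beu} A. Beurling, \emph{The Collected Works of Arne Beurling}, Vol. 2,
Birkh\"auser, Boston, 1989.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions},
Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{HM} V. Havin and J. Mashreghi, \emph{Admissible majorants for model
subspaces of $H^2$. Part I}, Canad. J. Math. \textbf{55} (2003), 1231--1263.

\bibitem{JW} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic
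measures in the plane}, Acta Math. \textbf{161} (1988), 131--144.

\bibitem{Lan} H. J. Landau, \emph{Necessary density conditions for sampling and
interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37--52.

\bibitem{LS} Yu. Lyubarskii and K. Seip, \emph{Weighted Paley--Wiener spaces},
J. Amer. Math. Soc. \textbf{15} (2002), 979--1006.

\bibitem{MNO} J. Marzo, S. Nitzan and J.-F. Olsen, \emph{Sampling and
interpolation in de Branges spaces with doubling phase}, J. Anal. Math.
\textbf{117} (2012), 365--395; arXiv:1103.0566.

\bibitem{MR} M. Mitkovski and A. Ramirez, \emph{Density results for continuous
frames}, arXiv:1702.05285.

\bibitem{OS} J. Ortega-Cerd\`a and K. Seip, \emph{Multipliers for entire
functions and an interpolation problem of Beurling}, J. Funct. Anal.
\textbf{162} (1999), 400--415.

\bibitem{RS} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse coherent
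states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\bibitem{Seip} K. Seip, \emph{Interpolation and Sampling in Spaces of Analytic
Functions}, Univ. Lecture Ser. 33, Amer. Math. Soc., Providence, 2004.

\bibitem{Wid} H. Widom, \emph{Extremal polynomials associated with a system of
curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

\end{document}
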